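\documentclass[aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Exact maximum power and sharp efficiency bounds for multi-level heat engines with finite cycle time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the maximum power output of a $d$-level heat engine with heat-bath transition rates at a prescribed cycle time $\tau$. The maximum is taken over all time-dependent energy spectra, and it is exact for every $d$, every $\tau$, and every pair of reservoir temperatures. It is given by a one-dimensional integral and is attained by an explicit cycle. The two-level engine of Lee, Um, and Park is recovered for $d=2$ and $\tau\to0$. We prove that their efficiency, which exceeds the Curzon-Ahlborn value at all temperatures, is the greatest lower bound on the efficiency at maximum power over all $d$ and $\tau$. The least upper bound is the Carnot efficiency. Near equilibrium the universal linear and quadratic coefficients survive at any fixed $\tau$, and we obtain the cubic coefficient in closed form. Quantum coherent driving does not improve the optimum.
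\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An engine working between temperatures $T_1>T_2$ cannot exceed the Carnot efficiency $\eta_C=1-T_2/T_1$. When its power is maximized, the usual reference is instead the Curzon-Ahlborn efficiency $\eta_{\rm CA}=1-\sqrt{T_2/T_1}$~\cite{CA}, whose leading terms $\eta_C/2+\eta_C^2/8$ are common to strongly coupled symmetric engines~\cite{VdB,ELV}. Lee, Um, and Park~\cite{LUP} studied a two-level engine whose gap is constant during each reservoir contact. They derived its efficiency at maximum power, which is also that of a single-level quantum dot~\cite{dot}, and showed that it departs from $\eta_{\rm CA}$ at third order. Their analysis uses the fact that the cycle time factors out of the work. They found that this property is lost with three levels and left multi-level engines open.

Optimal driving is well understood for two levels. Esposito {\it et al.}~\cite{EKLV} derived the optimal isothermal strokes and optimized the cycle at weak dissipation. Cavina {\it et al.}~\cite{Cavina18} obtained the stationary cycles from Pontryagin's principle and showed that the power is largest for an infinitely fast Otto cycle, a result generalized in Ref.~\cite{Erdman}. Cycles of given period were examined in Ref.~\cite{Quadeer}, and optimal strokes for two levels with prescribed degeneracies in Ref.~\cite{Rolandi}. For many levels, the optimization has been carried out for complete thermalization~\cite{AJM,AHMG}, slow driving~\cite{Abiuso}, and fast driving~\cite{Cavina21}. These studies point to a single ground state below a degenerate excited level, the spectrum that maximizes the heat capacity~\cite{RW,Correa}. Reference~\cite{AJM} also reports $\eta_{\rm CA}$ as a lower bound for its work-maximizing engines. To our knowledge, the multi-level problem has not been solved between the slow and fast limits, and no sharp efficiency bound covering all cycle times is known even for two levels.

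In this paper, we solve the problem for any number of levels $d$ and any cycle time $\tau$. The maximum work over all protocols is given in Eq.~\eqref{eq:Wmax}. We then prove that the corresponding efficiency $\eta_{\rm op}(\tau,d)$ obeys
\begin{equation}
\eta_{\rm CA}<\eta_0(2)\le\eta_0(d)<\eta_{\rm op}(\tau,d)<\eta_C .
\label{eq:main}
\end{equation}
Here $\eta_0(d)$ is the limit of $\eta_{\rm op}$ as $\tau\to0$, $\eta_0(2)$ is the efficiency of Ref.~\cite{LUP}, and $\eta_C$ is the limit as $\tau\to\infty$. We also extend the third-order expansion of Ref.~\cite{LUP} to all $\tau$ and $d$ in Eq.~\eqref{eq:series}. Finally, we consider coherent driving and a finite switching time.

\section{Driven multi-level heat engine}
\label{sec:model}

The system has $d\ge2$ states with energies $E_j(t)$, which may be any bounded, piecewise continuous periodic functions. In each cycle it is attached to reservoir $R_1$ for a time $\tau_1$ and then to reservoir $R_2$ for a time $\tau_2$. The period $\tau=\tau_1+\tau_2$ is prescribed, and its division is free. The switches between reservoirs are instantaneous and leave the populations $p_j$ unchanged. There is one contact with each reservoir per cycle, since otherwise many short cycles could be packed into one period.

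In contact with a reservoir at temperature $T$ (we set $k_B=1$), the rate of jumping into state $j$ is its Gibbs weight, so that
\begin{equation}
\dot p_j=\pi_j-p_j,\qquad \pi_j=\frac{e^{-E_j/T}}{\sum_l e^{-E_l/T}} .
\label{eq:master}
\end{equation}
The unit of time is the relaxation time. For $d=2$ and a constant gap on each stroke, this is the model of Ref.~\cite{LUP}. For $d>2$ it is the heat-bath generalization of that model. It differs from the pairwise normalization of rates in the three-level example of Ref.~\cite{LUP}, which we do not treat.

We consider the periodic state, in which all $p_j>0$. The heat current into the system and the rate of change of $S=-\sum_jp_j\ln p_j$ are
\begin{equation}
\begin{aligned}
J&=\sum_jE_j\dot p_j=-T\sum_j(\pi_j-p_j)\ln\pi_j,\\
\dot S&=-\sum_j(\pi_j-p_j)\ln p_j .
\end{aligned}
\label{eq:currents}
\end{equation}
Let $Q_1$ be the average heat taken from $R_1$ and $Q_2$ the average heat released to $R_2$ in one cycle. The work is $W=Q_1-Q_2$, the power is $W/\tau$, and the efficiency is $\eta=W/Q_1$. Throughout we write
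\begin{equation}
n=d-1,\qquad L=\ln n,\qquad s=\sqrt{T_2/T_1}.
\end{equation}

\section{Engine efficiency}
\label{sec:efficiency}

\subsection{Work and efficiency for a family of cycles}
\label{sec:family}

We first construct the cycles that will turn out to be optimal. Take one ground state and $n$ excited states with a common gap $xT$. The total equilibrium population of the excited states is
\begin{equation}
f(x)=\frac{1}{1+e^{x-L}} .
\end{equation}
Let $r$ be their actual total population, so that $\dot r=f(x)-r$. We label $r$ by the variable $z$ defined by $r=f(z)$, and put $C=\cosh[(z-L)/2]$. Then $|dr|=|dz|/(4C^2)$ and $dS=z\,dr$. As $z$ decreases from $\infty$ to $0$, the entropy increases from $0$ to $\ln d$. We will use the identities
\begin{equation}
\begin{aligned}
f(x)-r&=\frac{\sinh[(z-x)/2]}{2C\cosh[(x-L)/2]},\\
f(x)[1-f(x)]&=\frac{1}{4\cosh^2[(x-L)/2]} .
\end{aligned}
\label{eq:fermi}
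\end{equation}

Fix a parameter $P>0$. When the state is $z$, choose the gap to be $T_1x_1$ on the hot stroke and $T_2x_2$ on the cold stroke, where
\begin{equation}
x_1=z-2a_1,\quad x_2=z+2a_2,\quad \sinh a_i=C\sqrt{P/T_i}.
\label{eq:protocol}
\end{equation}
With $f_i=f(x_i)$, Eq.~\eqref{eq:fermi} gives $f_2<r<f_1$ and
\begin{equation}
\frac{T_i(f_i-r)^2}{f_i(1-f_i)}=P .
\label{eq:first}
\end{equation}
This is the first integral of the optimal two-level strokes in Refs.~\cite{EKLV,Cavina18}, and Eq.~\eqref{eq:protocol} is a convenient way to solve it. Equation~\eqref{eq:fermi} also gives
\begin{equation}
\begin{aligned}
P/(f_1-r)&=T_1\sinh2a_1-P\sinh(z-L),\\
P/(r-f_2)&=T_2\sinh2a_2+P\sinh(z-L).
\end{aligned}
\label{eq:times}
\end{equation}

Now define
\begin{equation}
\lambda_i=T_ix_i-\frac{P}{f_i-r},\qquad g=\lambda_1-\lambda_2 .
\label{eq:lambda}
\end{equation}
If the population crosses an interval $dr$ upward on the hot stroke and downward on the cold stroke, then $g\,dr$ is the work gained minus $P$ times the time spent. By Eq.~\eqref{eq:times},
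\begin{subequations}
\begin{align}
g&=(T_1-T_2)z-\sum_{i=1}^2T_i(2a_i+\sinh2a_i)
\label{eq:g1}\\
&=T_1\left[x_1-s^2x_2-2s\sinh\frac{x_2-x_1}{2}\right].
\label{eq:g2}
\end{align}
\end{subequations}
The second form uses $\sqrt{T_1}\sinh a_1=\sqrt{T_2}\sinh a_2$.

As a function of $v=\sinh a$, the quantity $2a+\sinh2a$ has derivative $4\sqrt{1+v^2}$. For $v\ge0$ it is therefore increasing, convex, and at least $4v$. Since $C$ is strictly convex in $z$, the function $g$ is strictly concave in $z$. It is negative for $z\le0$ and for large $z$. Its maximum decreases strictly with $P$, is positive for small $P$, and is negative for large $P$. Hence there is a unique $P^*$ at which the maximum vanishes. For $0<P<P^*$ the set on which $g\ge0$ is an interval $I=[z_-,z_+]\subset(0,\infty)$, which shrinks to a point as $P\to P^*$.

Our cycle follows Eq.~\eqref{eq:protocol} from $z_+$ to $z_-$ in contact with $R_1$, and back to $z_+$ in contact with $R_2$. Its period follows from Eq.~\eqref{eq:times}:
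\begin{equation}
\tau(P)=\frac12\int_{z_-}^{z_+}(\coth a_1+\coth a_2)\,dz .
\label{eq:period}
\end{equation}
Both the interval and the integrand decrease with $P$. Thus $\tau(P)$ decreases continuously from $\infty$ to $0$ on $(0,P^*)$, and every period belongs to exactly one $P$. The work and efficiency of this cycle are
\begin{align}
W&=G(P)+P\tau(P),\qquad G(P)=\int_I g\,dr,
\label{eq:G}\\
\eta&=1-s^2\,\frac{\int_Ix_2\,dr}{\int_Ix_1\,dr}.
\label{eq:eta}
\end{align}
Integrals over $I$ are taken with $r$ increasing, and we set $G=0$ for $P\ge P^*$. Since $g$ vanishes at $z_\pm$, differentiation of Eq.~\eqref{eq:g1} under the integral gives
\begin{equation}
\frac{\partial G}{\partial P}=-\tau(P),\qquad
\frac{\partial G}{\partial T_1}=\int_Ix_1\,dr .
\label{eq:dG}
\end{equation}

\subsection{The relation between heat and entropy currents}
\label{sec:relation}

To compare this cycle with arbitrary protocols, we need a bound that holds at each instant. For $\theta\ge0$, Eq.~\eqref{eq:currents} implies
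\begin{equation}
J-\theta T\dot S\le T\,h(p,\theta),
\label{eq:Jh}
\end{equation}
where
\begin{equation}
h(p,\theta)=\sup_\pi\sum_j(\pi_j-p_j)(\theta\ln p_j-\ln\pi_j).
\label{eq:h}
\end{equation}
The supremum runs over positive probability vectors. Let $\tilde p=(u,v,\dots,v)$, with $u\ge v$, be the distribution of this form that has the same entropy as $p$. We will show that
\begin{equation}
h(p,\theta)\le h(\tilde p,\theta)\qquad\text{for all }\theta\ge0,
\label{eq:compare}
\end{equation}
and that the supremum for $\tilde p$ is attained by a $\pi$ with $n$ equal entries. The interpolation step below is a standard device for extremal problems with fixed moments~\cite{KS}, and distributions of the form $\tilde p$ are familiar as extremizers at fixed entropy~\cite{HT}. The point to be checked is that the device applies to $h$.

For $\theta=1$ every term in Eq.~\eqref{eq:h} is nonpositive, so $h=0$, attained at $\pi=p$. If $u=v$, then $p=\tilde p$ is uniform and again $h=0$, attained at $\pi=p$. In the remaining cases put $\beta=\theta-1$, so that $\beta\ge-1$ and $\beta\ne0$. Define
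\begin{equation}
k(\zeta)=\max_{w>0}\,(w-1)(\zeta-\ln w).
\end{equation}
The expression is strictly concave in $w$, and its maximizer solves $\zeta=\ln w+1-1/w$. It increases from $0$ to $\infty$ with $\zeta$. Differentiating, we find
\begin{equation}
k'=w-1,\quad k''=\frac{w^2}{w+1},\quad
\frac{k'''}{k''}=1-\frac{1}{(w+1)^2}.
\label{eq:k}
\end{equation}

Write $\pi_j=w_jp_j$. Because $\sum_jp_j(w_j-1)=0$, any constant $\nu$ may be subtracted from the second factor in Eq.~\eqref{eq:h}. Maximizing term by term gives
\begin{equation}
h(p,\theta)\le\sum_jF(p_j),\qquad F(y)=y\,k(\beta\ln y-\nu).
\label{eq:dual}
\end{equation}
Choose $\nu$ so that the maximizers $w_j$ belonging to $\tilde p$ satisfy $\sum_j\tilde p_jw_j=1$. Then Eq.~\eqref{eq:dual} is an equality for $\tilde p$, and the optimal $\pi$ has $n$ equal entries.

We have $yF''(y)=\beta k'+\beta^2k''$. Since $0<k'''/k''<1$ and $\beta\ge-1$,
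\begin{equation}
y\frac{d}{dy}\left[yF''(y)\right]=\beta^2k''\left(1+\beta\frac{k'''}{k''}\right)>0 .
\label{eq:mono}
\end{equation}
Choose $c_0,c_1,c_2$ such that
\begin{equation}
\Delta(y)=F(y)-c_0-c_1y-c_2\,y\ln y
\end{equation}
satisfies $\Delta(v)=\Delta'(v)=\Delta(u)=0$. This linear system is solvable, because a nonzero combination of $1$, $y$, and $y\ln y$ is affine, strictly convex, or strictly concave, and cannot have both a double zero and another zero.

By Rolle's theorem, $\Delta''$ vanishes at some $y_0\in(v,u)$. By Eq.~\eqref{eq:mono}, $y\Delta''=yF''-c_2$ is increasing, so $\Delta$ is concave below $y_0$ and convex above it. The double zero at $v$ gives $\Delta\le0$ on $(0,y_0]$. Convexity and $\Delta(u)=0$ then give $\Delta\le0$ on $[y_0,u]$.

No $p_j$ exceeds $u$. Indeed, if some $p_j>u$, making the other entries equal would not lower the entropy, and would produce a distribution of the form $\tilde p$ with entropy below $S$. Therefore
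\begin{equation}
\sum_jF(p_j)\le c_0d+c_1-c_2S=\sum_jF(\tilde p_j),
\end{equation}
which proves Eq.~\eqref{eq:compare}.

\subsection{Efficiency at the maximum power output}

\subsubsection{The maximum over all protocols}
\label{sec:max}

Consider an arbitrary protocol. Associate with its state the values $r=nv$ and $z=\ln(u/v)$ of $\tilde p$, which are functions of $S$ alone. Equations~\eqref{eq:Jh} and \eqref{eq:compare} show that, in contact with $R_i$ and for any $\Theta\ge0$,
\begin{equation}
\begin{aligned}
J-\Theta\dot S&\le M_i(\Theta z),\\
M_i(\lambda)&\equiv\max_x\,[f(x)-r](T_ix-\lambda).
\end{aligned}
\label{eq:M}
\end{equation}
The function $M_i$ is convex in $\lambda$, and $M_i(T_iz)=0$. The expression being maximized is strictly concave in $f$, and it is stationary when $T_ix-\lambda=T_i(f-r)/[f(1-f)]$. By Eqs.~\eqref{eq:first} and \eqref{eq:lambda}, $x=x_i$ solves this condition for $\lambda=\lambda_i$, so $M_i(\lambda_i)=P$. Convexity now gives $M_i\le P$ between $\lambda_i$ and $T_iz$.

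Note that $\lambda_1<T_1z$ and $\lambda_2>T_2z$. We set
\begin{equation}
\Theta_1(S)=\max\!\left(\frac{\lambda_1}{z},T_2\right),\quad
\Theta_2(S)=\min\!\left(\frac{\lambda_2}{z},T_1\right).
\end{equation}
Both functions lie in $[T_2,T_1]$ and extend continuously to $z=0$. The value $\Theta_iz$ lies between $\lambda_i$ and $T_iz$, so throughout the contact with $R_i$ we have
\begin{equation}
J\le P+\Theta_i(S)\,\dot S .
\label{eq:instant}
\end{equation}

Let $S_a$ and $S_b$ be the entropies at the beginning and end of the hot stroke. Integrating Eq.~\eqref{eq:instant} over both strokes gives
\begin{equation}
W\le P\tau+\int_{S_a}^{S_b}(\Theta_1-\Theta_2)\,dS .
\end{equation}
Where $g>0$ we have $\Theta_1-\Theta_2=g/z$, and elsewhere $\Theta_1-\Theta_2\le0$. Since $dS=z\,dr$, the integral is at most $G(P)$ when $S_b\ge S_a$. When $S_b<S_a$, Eq.~\eqref{eq:Jh} with $\theta=1$ gives $W\le(T_1-T_2)(S_b-S_a)<0$. In either case
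\begin{equation}
W\le G(P)+P\tau\qquad\text{for every }P>0 .
\label{eq:bound}
\end{equation}

The cycle of Sec.~\ref{sec:family} with $\tau(P)=\tau$ attains equality. The maximum work over all protocols of period $\tau$ is therefore
\begin{equation}
W_{\max}(\tau)=\min_{P>0}\,[G(P)+P\tau],
\label{eq:Wmax}
\end{equation}
and the maximum power is $W_{\max}(\tau)/\tau$. It lies between $P$ and $P^*$, so it tends to $P^*$ as $\tau\to0$.

All maximizing protocols have the same efficiency. To see this, take one of them, change $T_1$ to a nearby $T_1'$, and multiply the energies on the hot stroke by $T_1'/T_1$. The populations do not change, and the work becomes $T_1'Q_1/T_1-Q_2$. This linear function of $T_1'$ obeys Eq.~\eqref{eq:bound}, with equality at $T_1'=T_1$. Hence $Q_1/T_1=\partial G/\partial T_1=\int_Ix_1\,dr$ by Eq.~\eqref{eq:dG}. The efficiency at maximum power $\eta_{\rm op}(\tau,d)$ is thus given by Eq.~\eqref{eq:eta}.

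\subsubsection{The short-cycle limit}
\label{sec:short}

By Eq.~\eqref{eq:first}, the expression for $\lambda_i$ in Eq.~\eqref{eq:lambda} is stationary with respect to $f_i$ at fixed $r$. Consequently
\begin{equation}
\frac{d\lambda_i}{dr}=-\frac{T_i}{f_i(1-f_i)},\qquad
\frac{d(r\lambda_i)}{dr}=T_iA(x_i),
\label{eq:dlambda}
\end{equation}
where
\begin{equation}
A(x)=x-1-ne^{-x}.
\end{equation}
Since $rg$ vanishes at both ends of $I$, every optimal cycle obeys the sum rule
\begin{equation}
\int_I\left[A(x_1)-s^2A(x_2)\right]dr=0 .
\label{eq:sumrule}
\end{equation}

Next, Eq.~\eqref{eq:g2} shows that $g\ge0$ confines the two gaps to a region that depends on neither $P$ nor $d$:
\begin{equation}
0<x_1<x_2\le\chi(x_1).
\label{eq:region}
\end{equation}
The boundary $\chi$, on which $g=0$, is parametrized by $D\ge0$ as
\begin{equation}
x=\frac{s^2D+2s\sinh(D/2)}{1-s^2},\qquad \chi(x)=x+D .
\label{eq:chi}
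\end{equation}
Because $x$ is increasing and strictly convex in $D$, the function $\chi$ is increasing and strictly concave, with $\chi(0)=0$. For $x>0$,
\begin{equation}
1<\chi'=\frac{1+s\cosh(D/2)}{s\,[s+\cosh(D/2)]}<\frac1s .
\label{eq:chiprime}
\end{equation}
It follows that $\chi(x)/x$ decreases strictly from $1/s$ to $1$.

Define $\alpha(x)=A(x)-s^2A(\chi(x))$. The derivative $A'=1+ne^{-x}$ is positive and decreasing, and $s^2\chi'<1$, so $\alpha'>0$. Also $\alpha(0)<0$ and $\alpha(\infty)=\infty$. Hence $\alpha$ has a unique zero $x^*$.

As $\tau\to0$, the interval $I$ shrinks to the point where $g=dg/dr=0$. At this point $x_2=\chi(x_1)$, and Eq.~\eqref{eq:dlambda} gives $\alpha(x_1)=0$. The limiting efficiency is therefore
\begin{equation}
\eta_0(d)=1-s^2\gamma,\qquad \gamma=\frac{\chi(x^*)}{x^*}.
\label{eq:eta0}
\end{equation}
Since $\gamma<1/s$, we have $\eta_0(d)>\eta_{\rm CA}$. Moreover $\partial\alpha/\partial n=s^2e^{-\chi}-e^{-x}<0$, so $x^*$ and $\eta_0(d)$ increase strictly with $d$.

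For $d=2$, write $q=f_1$ and $\epsilon=f_2$ at the limiting point. The conditions $dg/dr=0$ and $g=0$ become
\begin{equation}
\begin{aligned}
T_2\,q(1-q)&=T_1\,\epsilon(1-\epsilon),\\
x_1-s^2x_2&=\frac{q-\epsilon}{q(1-q)} .
\end{aligned}
\end{equation}
These are Eqs.~(15a) and (14a) of Ref.~\cite{LUP}. Equation~\eqref{eq:first} gives $q-r=r-\epsilon$ here, and thus $4P^*=(q-\epsilon)(T_1x_1-T_2x_2)$. The right-hand side is the function maximized in Ref.~\cite{LUP}. For any $q$ and $\epsilon$ it is four times the short-cycle power of the corresponding Otto cycle with $\tau_1=\tau_2$, so by Eq.~\eqref{eq:bound} it never exceeds $4P^*$. Our limiting point is therefore its global maximum, and $\eta_0(2)$ is the efficiency found in Ref.~\cite{LUP}.

\subsubsection{Sharp bounds at finite cycle time}
\label{sec:bounds}

We now prove $\eta_{\rm op}(\tau,d)>\eta_0(d)$, which by Eq.~\eqref{eq:eta} means $\int_I(\gamma x_1-x_2)\,dr>0$. The integrand is not positive everywhere, since $\chi(x)>\gamma x$ for $x<x^*$. We correct it with a multiple of the sum rule and define
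\begin{equation}
\Phi(x_1,x_2)=\gamma x_1-x_2-\mu\left[A(x_1)-s^2A(x_2)\right],
\end{equation}
where
\begin{equation}
\mu=\frac{\gamma-\chi'(x^*)}{\alpha'(x^*)} .
\end{equation}
Strict concavity of $\chi$ gives $\mu>0$. We will show that $\Phi>0$ in the interior of the region~\eqref{eq:region}.

Put $\chi^*=\chi(x^*)$. From $A'(x^*)>A'(\chi^*)$ we get $\alpha'(x^*)>A'(\chi^*)[1-s^2\chi'(x^*)]$. Together with $s^2\gamma<1$, this yields
\begin{equation}
\mu s^2A'(\chi^*)<\frac{s^2\gamma-s^2\chi'(x^*)}{1-s^2\chi'(x^*)}<1 .
\end{equation}
The derivative $\partial\Phi/\partial x_2=\mu s^2A'(x_2)-1$ is strictly decreasing, tends to $+\infty$ as $x_2\to-\infty$, and is negative at $\chi^*$. Thus there is a real $b<\chi^*$ such that $\Phi$ increases with $x_2$ for $x_2<b$ and decreases for $x_2>b$.

On the boundary, let $\phi(x)=\Phi(x,\chi(x))$. The choices of $\gamma$ and $\mu$ give $\phi(x^*)=\phi'(x^*)=0$, and
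\begin{equation}
\begin{aligned}
\phi''={}&-\chi''\left[1-\mu s^2A'(\chi)\right]\\
&+\mu n\left[e^{-x}-(s\chi')^2e^{-\chi}\right].
\end{aligned}
\end{equation}
The second term is positive by Eq.~\eqref{eq:chiprime}, and the first is nonnegative when $\chi(x)\ge b$. So $\phi$ is convex on the half-line where $\chi(x)\ge b$. This half-line contains $x^*$, and hence $\phi\ge0$ on it. Taking the limit of $\phi(x)/x$ as $x\to\infty$, we also obtain
\begin{equation}
\gamma-1\ge\mu(1-s^2).
\label{eq:slope}
\end{equation}

Now let $0<x_1<x_2<\chi(x_1)$. If $x_2\ge b$, then $\Phi(x_1,x_2)>\phi(x_1)\ge0$. If $x_2<b$, then
\begin{equation}
\begin{aligned}
\Phi(x_1,x_2)&>\Phi(x_1,x_1)\\
&=(\gamma-1)x_1-\mu(1-s^2)A(x_1)>0,
\end{aligned}
\end{equation}
by Eq.~\eqref{eq:slope} and $A(x_1)<x_1$. Thus $\Phi>0$ throughout the interior of $I$, where $g>0$. Integrating and using Eq.~\eqref{eq:sumrule} proves $\eta_{\rm op}(\tau,d)>\eta_0(d)$.

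The upper bound $\eta_{\rm op}<\eta_C$ follows from $x_2>x_1$. As $\tau\to\infty$ we have $P\to0$, and $W_{\max}\ge G(P)\to(T_1-T_2)\ln d$ by monotone convergence. Since $Q_1\le T_1\ln d$, it follows that $\eta_{\rm op}\to\eta_C$. This completes the proof of Eq.~\eqref{eq:main}. It also shows that $\eta_0(d)$ and $\eta_C$ are the infimum and supremum over $\tau$, for every $d$ and every pair of temperatures.

\subsubsection{Asymptotic behaviors near equilibrium}
\label{sec:series}

With $D=x_2-x_1$, Eq.~\eqref{eq:g2} reads $(1-s^2)x_1=g/T_1+s^2D+2s\sinh(D/2)$. Substituting this in $\eta_{\rm op}-\eta_{\rm CA}=s\int_I(x_1-sx_2)\,dr/\int_Ix_1\,dr$ gives the exact relation
\begin{equation}
\eta_{\rm op}-\eta_{\rm CA}=\frac{s}{1+s}\,
\frac{\int_I\left[\frac{g}{T_1}+s\left(2\sinh\frac D2-D\right)\right]dr}{\int_Ix_1\,dr}.
\label{eq:excess}
\end{equation}
Both terms in the numerator are nonnegative. The first vanishes relative to the denominator as $\tau\to0$, whereas the second is already present for the Otto cycle.

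To take $\eta_C\to0$, write $P=T_1(\kappa\eta_C/8)^2$. By Eq.~\eqref{eq:g1},
\begin{equation}
\frac{g}{T_1\eta_C}\le z-\frac{1+s}{2}\kappa C,\qquad
\frac{g}{T_1\eta_C}\to z-\kappa C .
\label{eq:scaled}
\end{equation}
The convergence holds with two $z$ derivatives, uniformly for bounded $z$ and $\kappa$. The ratio $z/C$ has a unique maximum $\kappa_0$, at the positive root $z_0$ of
\begin{equation}
z_0\tanh\frac{z_0-L}{2}=2 .
\end{equation}

Keep $\tau$ fixed. The inequality in Eq.~\eqref{eq:scaled} gives $\limsup\kappa\le\kappa_0$. If $\kappa$ stayed below $\kappa_0$ by a fixed amount along a sequence, $I$ would contain a fixed neighborhood of $z_0$ on which $a_i\to0$, and the period~\eqref{eq:period} would diverge. Hence $\kappa\to\kappa_0$, and the same inequality shows that $I$ shrinks to $z_0$. Up to factors tending to one, we then have on $I$
\begin{equation}
a_i\simeq\frac{z_0\eta_C}{8},\quad D\simeq\frac{z_0\eta_C}{2},\quad
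\frac{\partial^2g}{\partial z^2}\simeq-\frac{T_1z_0\eta_C}{4}.
\end{equation}
Equation~\eqref{eq:period} gives $z_+-z_-\simeq\tau z_0\eta_C/8$. Since $g$ vanishes at both ends of $I$, its mean value is
\begin{equation}
\left|\frac{\partial^2g}{\partial z^2}\right|\frac{(z_+-z_-)^2}{12}
\simeq\frac{T_1\tau^2z_0^3\eta_C^3}{3072}.
\end{equation}
Also $2\sinh(D/2)-D\simeq z_0^3\eta_C^3/192$ and $x_1\simeq z_0$. Inserting these in Eq.~\eqref{eq:excess} and expanding $\eta_{\rm CA}$, we obtain
\begin{equation}
\begin{aligned}
\eta_{\rm op}={}&\frac{\eta_C}{2}+\frac{\eta_C^2}{8}\\
&+\left[\frac1{16}+\frac{z_0^2}{384}\left(1+\frac{\tau^2}{16}\right)\right]\eta_C^3+o(\eta_C^3).
\end{aligned}
\label{eq:series}
\end{equation}
For $d=2$ we have $z_0=2/(1-2a_0)$, where $a_0\simeq0.083\,222$ is the constant of Ref.~\cite{LUP}. At $\tau=0$ the bracket then equals $(7-24a_0+24a_0^2)/[96(1-2a_0)^2]$, which is the cubic coefficient found there.

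The gain in power over that engine is of leading order. With constant gaps its best work is $4P^*\tanh(\tau/4)$, whereas $W_{\max}\simeq P^*\tau$ because $P/P^*\to1$. The ratio tends to $(\tau/4)\coth(\tau/4)$.

The expansion~\eqref{eq:series} is not uniform in $\tau$. If instead we fix $\kappa\in(0,\kappa_0)$ and let $\eta_C\to0$, Eqs.~\eqref{eq:period} and \eqref{eq:excess} give the crossover curve
\begin{equation}
\tau\eta_C\to\frac8\kappa\int\frac{dz}{C},\qquad
\frac{\eta_{\rm op}}{\eta_C}\to1-\frac{\kappa\int C\,dr}{2\int z\,dr},
\end{equation}
with all integrals taken over the set $z\ge\kappa C$. The ratio $\eta_{\rm op}/\eta_C$ tends to $1/2$ for $\tau\eta_C\to0$ and to $1$ for $\tau\eta_C\to\infty$.

\section{Extension to coherent driving and finite switching time}
\label{sec:extension}

The same optimum holds for the quantum dynamics
\begin{equation}
\dot\rho=-i[K(t),\rho]+\pi(t)-\rho .
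\end{equation}
Here $\pi$ is the Gibbs state of an arbitrary Hamiltonian $H(t)$, and $K$ is either $H$ or $H$ plus an additional drive whose energy input is counted as work. Arbitrary unitaries may also be applied between the contacts. The heat current is $J={\rm Tr}\,H(\pi-\rho)$. Unitary evolution preserves the von Neumann entropy $S$, so
\begin{equation}
J-\theta T\dot S=T\,{\rm Tr}\,(\pi-\rho)(\theta\ln\rho-\ln\pi).
\end{equation}
For given spectra, the terms ${\rm Tr}\,\pi\ln\rho$ and ${\rm Tr}\,\rho\ln\pi$ are both largest when $\pi$ and $\rho$ commute and their eigenvalues are ordered alike, by von Neumann's trace inequality. As $\theta\ge0$, Eq.~\eqref{eq:Jh} holds with $p$ the spectrum of $\rho$. The rest of the argument uses only this inequality, the periodicity of $S$, and the rescaling of $H$ at fixed $K$. All the results above therefore remain valid.

A finite period also arises without being prescribed, if changing reservoirs takes a total time $\tau_0>0$ per cycle during which the system is isolated. The power is then $W/(\tau+\tau_0)$, with $\tau$ free. Since $G$ decreases continuously to zero, the equation
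\begin{equation}
G(P)=P\tau_0
\end{equation}
has a unique root in $(0,P^*)$. For this root Eq.~\eqref{eq:bound} reads $W\le P(\tau+\tau_0)$, with equality for the cycle of period $\tau(P)$. The root is therefore the exact maximum power, and the corresponding efficiency obeys Eq.~\eqref{eq:main}.

\section{Conclusions and discussion}
\label{sec:conclusion}

We have obtained the maximum power of the driven $d$-level heat-bath engine at every cycle time. The time dependence does not factor out of the work, but it enters only through the parameter $P$ conjugate to $\tau$. The efficiency of the two-level engine of Ref.~\cite{LUP} turns out to be the sharp lower bound on the efficiency at maximum power for this whole class, and it lies strictly above $\eta_{\rm CA}$. Equation~\eqref{eq:excess} gives the excess over $\eta_{\rm CA}$ exactly, and Eq.~\eqref{eq:series} shows how its leading term depends on $\tau$ and $d$.

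We have assumed heat-bath rates with the same relaxation time for both reservoirs, and have neglected the work needed to switch the couplings. Other rates, including the pairwise normalization for three or more levels, would require a replacement for Eq.~\eqref{eq:compare}. We have also not shown that $\eta_{\rm op}$ is monotonic in $\tau$ between its two limits. These questions remain open.

\end{document}
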